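# Learning localized linear-quadratic controllers at the minimax rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fattahi, Matni and Sojoudi showed that a localized controller for an unknown $k$-sparse linear system with $p$ states and inputs can be learned from one trajectory of length $T$, with relative excess cost $O(k^3\sqrt{\log p/T})$. Their bound is linear in the model error and requires exact support recovery. We give a strongly convex synthesis program whose excess cost is quadratic in both the model error and the truncation error, for every locality pattern. For sparse patterns, a separable version runs in time linear in the number of states. No incoherence or minimum-signal assumption is needed. With one debiasing step, and under uniform spectral-norm bounds, the expected relative excess cost is $O(k/T)$ once $T\gtrsim k^2\log^2(pT)$. This rate does not depend on the dimension, and we prove a matching lower bound.

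## 1. The problem and previous results

### 1.1 Setting

Consider the plant
$$x_{t+1}=Ax_t+Bu_t+w_t,\qquad x_t\in\mathbb R^n,\quad u_t\in\mathbb R^m,\quad w_t\overset{iid}{\sim}\mathcal N(0,I).$$
Put $p=n+m$ and $\theta=[A\ \ B]$. The cost $J$ of a controller is the steady-state mean of $x_t^\top Qx_t+u_t^\top Ru_t$, where $Q,R\succ0$. We set $J=\infty$ if the controller is not stabilizing. Rescale the cost so that $W=\operatorname{diag}(Q,R)^{1/2}\succeq I$.

For matrix functions on the unit circle with real Fourier coefficients, write
$$\|F\|=\sup_{|z|=1}\|F(z)\|_{\rm op},\qquad \langle F,G\rangle=\int\operatorname{tr}(F^*G),\qquad \|F\|_F^2=\langle F,F\rangle,$$
where $\int$ is the average over the circle. For constant matrices these are the spectral and Frobenius norms. The Euclidean norm of a vector is $|\cdot|$.

We use system level synthesis (SLS) [3]. Let $\Phi=[\Phi_x;\Phi_u]=\sum_{t\ge1}\Phi_tz^{-t}$ be a stable $p\times n$ transfer matrix with $\Phi_{x,1}=I$. It defines the controller
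$$\hat w_t=x_t-\sum_{s\ge2}\Phi_{x,s}\hat w_{t-s+1},\qquad u_t=\sum_{s\ge1}\Phi_{u,s}\hat w_{t-s+1}.$$
Its residual is $\Delta(\Phi)=z\Phi_x-\theta\Phi-I$. We use the robust SLS theorem ([4], restated as [1, Theorem 2]): if $\|\Delta(\Phi)\|<1$, this controller is stabilizing, the closed-loop map from $w$ to $(x,u)$ is $\Phi(I+\Delta(\Phi))^{-1}$, and
$$J(\Phi)=\|W\Phi(I+\Delta(\Phi))^{-1}\|_F^2. \tag{1}$$

A *pattern* $\mathcal C$ specifies, for each $t$, which entries of $\Phi_t$ may be nonzero. It encodes locality and communication delays. Let $\Omega\subseteq[p]\times[n]$ be the set of entries allowed for at least one $t$.

The *oracle* $\Phi^\star$ minimizes $\|W\Phi\|_F^2$ over $\Phi\in\mathcal C$ with $\Delta(\Phi)=0$. Its cost satisfies $J_\star\ge n$. (Our upper bounds use only the feasibility of $\Phi^\star$.) As in [1], the goal is to find $\Phi\in\mathcal C$ of finite length $L$ with small
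$$\operatorname{gap}=(J(\Phi)-J_\star)/J_\star .$$

The data are one stationary trajectory of length $T$ under $u_t=K_0x_t+v_t$. Here $K_0$ is a known stabilizing gain, and $v_t\overset{iid}{\sim}\mathcal N(0,\sigma^2I)$ is independent of $w$. For an estimate $\hat\theta$, put $E=\hat\theta-\theta$ and $\epsilon=\|E\|$.

### 1.2 Previous results

To my knowledge, the best guarantee for this problem is that of Fattahi, Matni and Sojoudi [1, Theorems 3 and 4], which builds on [2, 5]. They assume that $\theta$ and $\Omega$ have at most $k$ entries in each row and column, and that the entries of $\Phi^\star_t$ are at most $C_\star\rho_\star^t$ in absolute value. Their bounds are in the table below. They state them for $\sqrt J$, which changes only constants.

Related problems have the following guarantees.

- For centralized LQR, certainty equivalence has excess cost $O(\epsilon^2)$ [6, 7]. Lower bounds appear in [7, 8].
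- For partially nested information patterns, Ye, Zhu and Gupta [9] prove an offline bound $O(\epsilon)$.
- Ye, Chi, Liao and Gupta [10] obtain $\tilde O(\sqrt T)$ regret under delay constraints, with an online, time-varying disturbance-feedback controller. This is a fast rate, but it has a different benchmark and depends polynomially on the network size.
- Zhou and Matias [11] bound the cost of localization uniformly in the network size when the model is known.

The centralized argument does not transfer to the localized problem. Take the two-state plant $x_1^+=w_1$, $x_2^+=ax_1+u+w_2$, with $W=I$ and $\Phi_x$ required to be diagonal. The oracle is $u=-ax_1$. The oracle for the model $\hat a=a+\epsilon$ has excess cost $2a\epsilon+2\epsilon^2$ on the true plant. So localized certainty equivalence can have a first-order loss.

### 1.3 What is new

The table uses the entrywise normalization of [1], treats $C_\star$, $\rho_\star$, $\|W\|$ and the stability constants of the experiment as fixed, and omits truncation terms from the fourth row.

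| | [1] | Theorems 1–3 |
|---|---|---|
| Admissible model error | $\epsilon\lesssim k^{-2}$, exact support | $\epsilon\lesssim k^{-1}$ ($k^{-3/2}$ for linear-time synthesis) |
| Gap from a model | $k^2\epsilon+k^2\rho_\star^L$ | $k^2\epsilon^2+k^3\rho_\star^{2L}$ |
| Trajectory length | $k^6\log p$ | $k^4\log p$ ($k^5\log p$ for linear-time synthesis) |
| Gap from data | $k^3\sqrt{\log p/T}$ | $k^4\log p/T$ |
| Incoherence and minimum signal | required | not required |

Theorem 4 goes further. When the oracle's decay is measured in spectral norm, the minimax rate is $\Theta(k/T)$, with no factor $\log p$.

There are two costs relative to [1]. Our constants depend on $\|W\|$, that is, on the conditioning of the cost. Our program also needs an upper bound $M$ on the size of the oracle response, whereas theirs needs an upper bound on $\epsilon$.

## 2. Results

### 2.1 The synthesis program

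Fix $M\ge\sum_t\|W\Phi_t^\star\|$, so that $M\ge1$, and put $\lambda=64M^2$. Given $\hat\theta$, let $\hat Z=[zI\ \ 0]-\hat\theta$ and $\hat\Delta(\Phi)=\hat Z\Phi-I$. For $0<\gamma\le1/16$, we minimize
$$\hat G(\Phi)=\|W\Phi\|_F^2-2\langle W\Phi,\,W\Phi\hat\Delta(\Phi)\rangle+\lambda\|\hat\Delta(\Phi)\|_F^2 \tag{2}$$
over the compact convex set
$$\mathcal D_\gamma=\Big\{\Phi=\sum_{t=1}^L\Phi_tz^{-t}\in\mathcal C:\ \Phi_{x,1}=I,\ \|W\Phi\|\le M,\ \|\hat\Delta(\Phi)\|\le\gamma\Big\}.$$

The cubic term in (2) is the first-order effect of the residual on the cost (1). Robust SLS [1, 5] replaces this effect by a worst-case bound. We keep it with its sign. Lemma 5 shows that (2) is nevertheless strongly convex on $\mathcal D_\gamma$.

Let $\Psi=\sum_{t=1}^L\Phi_t^\star z^{-t}$ be the truncated oracle, and let $\tau=\|\Phi^\star_{x,L+1}\|_F$.

**Theorem 1 (quadratic gap).** Let $\mathcal C$ be any pattern. Suppose that $M\epsilon\le1/64$ and $M\epsilon+\|\Phi^\star_{x,L+1}\|\le\gamma\le1/16$. Then $\Psi\in\mathcal D_\gamma$.

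Let $\mathcal D$ be any closed convex set with $\Psi\in\mathcal D\subseteq\mathcal D_\gamma$, for example $\mathcal D_\gamma$ itself. Let $\hat\Phi\in\mathcal D$ minimize $\hat G$ over $\mathcal D$ to additive accuracy $\eta\ge0$. Then $\hat\Phi$ stabilizes the true plant, $\|\Delta(\hat\Phi)\|\le2\gamma$, and
$$J(\hat\Phi)-J_\star\le360M^2\min\{\epsilon^2J_\star,\ M^2\|E\|_F^2\}+104M^2\tau^2+8\eta. \tag{3}$$

The theorem assumes no sparsity, and the oracle problem for $\hat\theta$ may be infeasible.

As in [1], the controller's filters obey $\mathcal C$ exactly, while the true closed loop obeys it approximately. Here the closed loop is within $3M\gamma$ of $\hat\Phi$ in the norm $\|\cdot\|$. Given a bound on $\epsilon$, one may take $\gamma$ of the order of the model and truncation errors without affecting (3).

**Theorem 2 (linear-time synthesis).** Suppose that $\Omega$ has at most $k$ entries in each row and column, and that $\hat\theta$ has at most $2k$. Suppose that the entries of $\Phi^\star_t$ are at most $C_\star\rho_\star^t$ in absolute value. Put $\bar C=C_\star\rho_\star/(1-\rho_\star)$ and $M=\|W\|k\bar C$, and assume
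$$\max\{\|W\|\bar C\epsilon,\ C_\star\rho_\star^{L+1}\}\le k^{-3/2}/64 .$$
Then for any $\alpha\in(0,1/2)$ one can compute a stabilizing $\hat\Phi\in\mathcal C$ with
$$\operatorname{gap}\le\|W\|^2\bar C^2\big(360k^2\epsilon^2+104k^3C_\star^2\rho_\star^{2L+2}\big)+\alpha$$
in $O(\log(M/\alpha))$ rounds. Each round uses $n\cdot\operatorname{poly}(k,L)$ arithmetic operations and solves $n$ independent second-order cone programs, each with $O(Lk^2)$ variables and constraints, to accuracy $\alpha/128$.

### 2.2 Learning from one trajectory

Fix known constants $\kappa\ge1$ and $\rho\in(0,1)$. From now on, $c$ and $C$ denote positive constants that depend only on $\kappa$ and $\rho$. We use two assumptions.

**(S)** The matrix $\theta$ has at most $k$ nonzero entries in each row and column, at unknown positions. Moreover $\|\theta\|\le\kappa$, $\|K_0\|\le\kappa$, $\kappa^{-1}\le\sigma\le\kappa$, and $\|(A+BK_0)^t\|\le\kappa\rho^t$ for all $t\ge 0$.

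**(O)** $\|W\|\le\kappa$, and $\|\Phi^\star_t\|\le\kappa\rho^t$ for all $t\ge1$.

**Theorem 3.** Assume (S), and let $\mathcal C$ be any pattern. Suppose that $\|\Phi^\star_{x,L+1}\|\le1/32$ and $T\ge CM^2k^2\log(p/\delta)$. Use the estimator of Section 5 and minimize (2) over $\mathcal D_{1/16}$. With probability at least $1-\delta$, the controller is stabilizing and
$$\operatorname{gap}\le C\min\{M^2k^2,\ M^4k\}\,\frac{\log(p/\delta)}T+\frac{104M^2\tau^2}{n}.$$

The table follows from Theorems 1–3 and Lemma 7 with $M=\|W\|k\bar C$.

To state the minimax result, let $\operatorname{loss}=\min\{1,\max\{0,\operatorname{gap}\}\}$.

**Theorem 4 (minimax rate).**

(a) Assume (S), (O) and $T\ge Ck^2\log(pT)$. With probability at least $1-1/T$, the procedure of Section 6 returns a stabilizing controller in $\mathcal C$ of length $L=O(\log T)$. It satisfies
$$\mathbb E\operatorname{loss}\le C\Big(\frac{|\Omega|}{nT}+\frac{k^3\log^2(pT)}{T^2}\Big).$$
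In particular, $\mathbb E\operatorname{loss}\le Ck/T$ if $|\Omega|\le nk$ and $T\ge Ck^2\log^2(pT)$.

(b) Let $\kappa\ge3$, $\rho\ge1/2$, $3\le k\le n=m$ and $T\ge k^2$. Take $W=I$, $K_0=0$ and $\sigma=1$. There is a pattern, with at most $k$ entries in each row and column of $\Omega$, that has the following property. For every procedure returning a causal linear time-invariant controller, even a centralized one, some plant satisfying (S) and (O) has
$$\mathbb E\operatorname{loss}\ge\frac{k}{3072\,T}.$$

I do not claim that the threshold $k^2\log^2(pT)$ is optimal.

## 3. Proof of Theorem 1

We repeatedly use the following consequence of the Cauchy–Schwarz inequality.

**(H)** The quantity $|\int\operatorname{tr}(F_1\cdots F_r)|$ is at most the product of $\|\cdot\|_F$ for any two of the factors and $\|\cdot\|$ for all the others.

Define
$$g(Y,\Delta)=\|Y\|_F^2-2\langle Y,Y\Delta\rangle+\lambda\|\Delta\|_F^2$$
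on the convex set $\mathcal U=\{(Y,\Delta):\|Y\|\le M,\ \|\Delta\|\le1/8\}$. This function resembles Fletcher's augmented Lagrangian [12]. The use of strong convexity to turn a first-order model error into a second-order loss appears in online control in [13].

**Lemma 5.** At every point of $\mathcal U$:

(a) $\|Y(I+\Delta)^{-1}\|_F^2\le g(Y,\Delta)$.

(b) For every direction $(d,h)$, with $q=\|d\|_F^2+\lambda\|h\|_F^2$,
$$\tfrac12q\le\tfrac12\,\tfrac{d^2}{ds^2}\big|_{s=0}\,g(Y+sd,\Delta+sh)\le\tfrac32q .$$

*Proof.* (a) Let $V=(I+\Delta)^{-1}$. Then $\|V\|\le8/7$ and $V=I-V\Delta=I-\Delta+V\Delta^2$. Hence
$$\|YV\|_F^2=\|Y\|_F^2-2\langle Y,Y\Delta\rangle+2\langle Y,YV\Delta^2\rangle+\|YV\Delta\|_F^2 .$$
By (H), the last two terms sum to at most $(\frac{16}7+\frac{64}{49})M^2\|\Delta\|_F^2\le\lambda\|\Delta\|_F^2$.

(b) Half the second derivative equals $q-2\langle d,d\Delta\rangle-2\langle d,Yh\rangle-2\langle Y,dh\rangle$. By (H), it differs from $q$ by at most
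$$\tfrac14\|d\|_F^2+4M\|d\|_F\|h\|_F\le\tfrac14q+\tfrac14q.\qquad\square$$

**Step 1: consequences of the lemma.** We have $\hat G(\Phi)=g(W\Phi,\hat\Delta(\Phi))$. Define its counterpart for the true plant, $G(\Phi)=g(W\Phi,\Delta(\Phi))$.

Since $\Delta(\Phi)=\hat\Delta(\Phi)+E\Phi$ and $W\succeq I$, every $\Phi\in\mathcal D_\gamma$ satisfies
$$\|\Delta(\Phi)\|\le\gamma+M\epsilon\le2\gamma\le1/8.$$
So every such $\Phi$ is stabilizing, and by (1) and Lemma 5(a),
$$J(\Phi)\le G(\Phi). \tag{4}$$

Put $\|D\|_\bullet^2=\|WD\|_F^2+\lambda\|\hat ZD\|_F^2$, and note that $\|D\|_\bullet\ge\|D\|_F$. Lemma 5(b) and Taylor's theorem give, whenever $\Phi,\Phi+D\in\mathcal D_\gamma$,
$$\tfrac12\|D\|_\bullet^2\le\hat G(\Phi+D)-\hat G(\Phi)-\langle\nabla\hat G(\Phi),D\rangle\le\tfrac32\|D\|_\bullet^2. \tag{5}$$
Consequently, if $f$ is $\hat G$ plus any linear function and $\Phi_f$ minimizes $f$ over $\mathcal D$, first-order optimality gives
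$$f(\Phi)\ge f(\Phi_f)+\tfrac12\|\Phi-\Phi_f\|_\bullet^2\qquad(\Phi\in\mathcal D). \tag{6}$$

Expanding $g$ also gives
$$G(\Phi)=\hat G(\Phi)+r_E(\Phi)+\lambda\|E\Phi\|_F^2, \tag{7}$$
where, for $X\in\mathbb R^{n\times p}$,
$$r_X(\Phi)=-2\langle W\Phi,W\Phi X\Phi\rangle+2\lambda\langle\hat\Delta(\Phi),X\Phi\rangle .$$

**Step 2: the truncated oracle.** The identity $\Delta(\Phi^\star)=0$ means $\Phi^\star_{x,t+1}=\theta\Phi_t^\star$ for all $t\ge1$. Therefore $\Delta(\Psi)=-\Phi^\star_{x,L+1}z^{-L}$. It follows that $\|\hat\Delta(\Psi)\|\le\|\Phi^\star_{x,L+1}\|+M\epsilon\le\gamma$. Also $\|W\Psi\|\le M$, so $\Psi\in\mathcal D_\gamma$.

The function $W\Psi$ has lags $1,\dots,L$, whereas $W\Psi\Delta(\Psi)$ has lags $L+1,\dots,2L$. They are orthogonal, so
$$G(\Psi)=\|W\Psi\|_F^2+\lambda\tau^2\le J_\star+64M^2\tau^2. \tag{8}$$

**Step 3: the gain from strong convexity.** Let $D=\hat\Phi-\Psi$, and let $\Phi'$ be the exact minimizer of $\hat G$ over $\mathcal D$. By (6), $\|\hat\Phi-\Phi'\|_\bullet^2\le2\eta$. The inequality $(x+y)^2\le\frac87x^2+8y^2$ then gives $\|\Psi-\Phi'\|_\bullet^2\ge\frac78\|D\|_\bullet^2-14\eta$. Applying (6) at $\Psi$,
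$$\hat G(\hat\Phi)-\hat G(\Psi)\le8\eta-\tfrac7{16}\|D\|_\bullet^2. \tag{9}$$

**Step 4: the effect of model error.** Put
$$a=\|WD\|_F,\qquad b=8M\|\hat ZD\|_F,\qquad\beta=\min\{\epsilon\sqrt{J_\star},\ M\|E\|_F\}.$$
Then $a^2+b^2=\|D\|_\bullet^2$, $\|D\|_F\le a$ and $\|E\Psi\|_F\le\beta$. We bound the increment of $G-\hat G$ from $\Psi$ to $\hat\Phi$, using (7).

For the cubic term, write $[F_1,F_2,F_3]=\langle WF_1,WF_2EF_3\rangle$. By trilinearity,
$$[\hat\Phi,\hat\Phi,\hat\Phi]-[\Psi,\Psi,\Psi]=[D,\hat\Phi,\Psi]+[\Psi,D,\Psi]+[\Psi,\hat\Phi,D]+[D,\hat\Phi,D].$$
By (H), each of the first three terms has absolute value at most $M\beta a$. For the first two, put the Frobenius norms on $WD$ and $E\Psi$. For the third, put one on $D$ and the other on either $E$ or $W\Psi$. The fourth term has absolute value at most $M\epsilon a^2$. So the cubic term contributes at most $6M\beta a+a^2/32$.

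The increment of the remaining terms equals
$$2\lambda\langle\hat ZD,E\Psi\rangle+2\lambda\langle\hat ZD,ED\rangle+2\lambda\langle\Delta(\Psi),ED\rangle+\lambda\|ED\|_F^2 .$$
Since $M\epsilon\le1/64$, this is at most $16M\beta b+ab/4+2M\tau a+a^2/64$.

Now use $6a+16b\le18\|D\|_\bullet$ and $ab\le\frac12\|D\|_\bullet^2$. The total increment is at most
$$M(18\beta+2\tau)\|D\|_\bullet+\tfrac{11}{64}\|D\|_\bullet^2 .$$
Adding (9), and noting that $\frac7{16}-\frac{11}{64}\ge\frac14$, we obtain
$$G(\hat\Phi)-G(\Psi)\le8\eta+M(18\beta+2\tau)\|D\|_\bullet-\tfrac14\|D\|_\bullet^2\le8\eta+M^2(18\beta+2\tau)^2 .$$
Finally, $(18\beta+2\tau)^2\le360\beta^2+40\tau^2$. Together with (4) and (8), this proves (3). $\square$

## 4. Proof of Theorem 2

We need an elementary fact.

**(F)** If each column of $X$ has at most $s$ nonzero entries and each row has Euclidean norm at most $r$, then $\|X\|\le r\sqrt s$. The same holds with rows and columns exchanged.

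Indeed, $|Xy|^2\le r^2\sum_i\sum_{j:X_{ij}\ne0}|y_j|^2\le r^2s|y|^2$.

By (F), $\|\Phi^\star_t\|\le kC_\star\rho_\star^t$. So the stated $M$ is admissible, and the hypotheses of Theorem 1 hold with $\gamma=1/16$.

**A separable domain.** Let $\mathcal D$ consist of the $\Phi\in\mathcal C$ of length $L$ with $\Phi_{x,1}=I$ and
$$\sum_t|(\Phi_t)_{ij}|\le\bar C\quad\text{for all }(i,j)\in\Omega,\qquad\sum_t|\hat\Delta(\Phi)_t\,e_j|\le\frac1{32k}\quad\text{for all }j.$$
For $\Phi\in\mathcal D$, (F) gives $\|\Phi\|\le k\bar C$. The matrix $\hat\Delta(\Phi)(z)$ has at most $k+2k^2\le3k^2$ nonzero entries in each row and column. So (F) also gives $\|\hat\Delta(\Phi)\|\le\sqrt3/32$. Thus $\mathcal D\subseteq\mathcal D_{1/16}$.

Moreover $\Psi\in\mathcal D$, because $\hat\Delta(\Psi)=\Delta(\Psi)-E\Psi$ gives
$$\sum_t|\hat\Delta(\Psi)_t\,e_j|\le\sqrt k\,(C_\star\rho_\star^{L+1}+\epsilon\bar C)\le\frac1{32k}.$$
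We also have $\tau^2\le nkC_\star^2\rho_\star^{2L+2}$ and $J_\star\ge n$. By Theorem 1, it suffices to minimize $\hat G$ over $\mathcal D$ to accuracy $n\alpha/8$.

**The iteration.** We use the projected gradient method in the norm $\|\cdot\|_\bullet$:
$$\Phi^{s+1}\approx\arg\min_{\Phi\in\mathcal D}\ \langle\nabla\hat G(\Phi^s),\Phi-\Phi^s\rangle+\tfrac32\|\Phi-\Phi^s\|_\bullet^2 .$$
Both this objective and $\mathcal D$ separate over the $n$ columns of $\Phi$. Each column gives a second-order cone program of the stated size. One round of the corresponding feasibility problems supplies $\Phi^0\in\mathcal D$.

The gradient consists of the allowed Fourier coefficients of
$$2W^2\Phi(I-\hat\Delta-\hat\Delta^*)-2\hat Z^*\Phi^*W^2\Phi+2\lambda\hat Z^*\hat\Delta .$$
There are at most $nkL$ of them. Each costs $\operatorname{poly}(k,L)$ operations, because every factor other than $W^2$ has $O(k^2)$ entries in each row and column, and $W^2$ occurs at most once in each product.

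Let $\Phi'$ be the minimizer of $\hat G$ over $\mathcal D$, and let $\delta_s=\hat G(\Phi^s)-\hat G(\Phi')$. Using both inequalities in (5),
$$\hat G(\Phi^{s+1})\le\min_{\Phi\in\mathcal D}\big\{\hat G(\Phi)+\|\Phi-\Phi^s\|_\bullet^2\big\}+n\alpha/128 .$$
Take $\Phi=\frac34\Phi^s+\frac14\Phi'$. Convexity and (6) give
$$\delta_{s+1}\le\tfrac34\delta_s+\tfrac18\delta_s+n\alpha/128.$$
On $\mathcal D$ we have $0\le\hat G\le2nM^2$. Hence $\delta_s\le2nM^2(7/8)^s+n\alpha/16$. This is at most $n\alpha/8$ after $O(\log(M/\alpha))$ rounds. $\square$

## 5. Identification and proof of Theorem 3

Assume (S). Put $\zeta_t=(x_t,u_t)$ and $A_0=A+BK_0$. The stationary covariance of $\zeta_t$ is
$$\Sigma=\Lambda\operatorname{diag}(P,\sigma^2I)\Lambda^\top,\qquad\Lambda=\begin{pmatrix}I&0\\K_0&I\end{pmatrix}, \tag{10}$$
where
$$P=\int(zI-A_0)^{-1}(I+\sigma^2BB^\top)(zI-A_0)^{-*}\succeq I.$$
Since $\|\Lambda^{-1}\|\le1+\kappa$, we have $\Sigma\succeq cI$.

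**Lemma 6.** Let $\xi_t=(\zeta_t,w_t)$. For a fixed matrix $H$, let $q$ be the average of $\xi_t^\top H\xi_t$ over $N$ consecutive times. Then $\operatorname{Var}q\le C\|H\|_F^2/N$. For $0<s\le N$,
$$\mathbb P\big(|q-\mathbb Eq|>C\|H\|_F\sqrt{s/N}\big)\le2e^{-s}.$$

*Proof.* By (S), $\xi$ is the convolution of i.i.d. standard Gaussian vectors with a kernel whose spectral norms sum to at most $C$. So the covariance $V$ of the $N$ stacked vectors satisfies $\|V\|\le C$.

In distribution, $q=y^\top\mathbf Hy$, where $y$ is standard Gaussian and $\mathbf H=N^{-1}V^{1/2}(I_N\otimes H)V^{1/2}$. We have $\|\mathbf H\|_F\le C\|H\|_F/\sqrt N$ and $\|\mathbf H\|\le C\|H\|_F/N$.

A Gaussian quadratic form has variance at most $2\|\mathbf H\|_F^2$. By the Hanson–Wright inequality [14], its deviation from the mean exceeds $C(\|\mathbf H\|_F\sqrt s+\|\mathbf H\|s)$ with probability at most $2e^{-s}$. $\square$

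**The estimator.** Use the first $N$ transitions. Let $S=N^{-1}\sum_{t<N}\zeta_t\zeta_t^\top$ and $\mu=C_1\sqrt{\log(p/\delta)/N}$, where $C_1=C_1(\kappa,\rho)$ is sufficiently large.

1. For each row $i$, let $\tilde\theta_i$ minimize $\|b\|_1$ subject to
$$\Big\|Sb-N^{-1}\sum_{t<N}x_{t+1,i}\,\zeta_t\Big\|_\infty\le\mu.$$
2. Minimize $\max_i\sum_j(1-\omega_{ij})\tilde\theta_{ij}^2$ over $\omega\in[0,1]^{n\times p}$ with all row and column sums at most $k$. Set $\hat\theta_{ij}=\tilde\theta_{ij}\mathbf 1\{\omega_{ij}\ge1/2\}$.

Both steps are linear programs. Step 1 is the Dantzig selector [15], used for autoregressions in [16], and its analysis below is standard. Step 2 controls the spectral norm of the error without recovering the support.

**Lemma 7.** The matrix $\hat\theta$ has at most $2k$ nonzero entries in each row and column. If $N\ge Ck^2\log(p/\delta)$, then with probability at least $1-\delta$,
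$$\epsilon^2\le\frac{Ck^2\log(p/\delta)}N,\qquad\|E\|_F^2\le\frac{Cnk\log(p/\delta)}N. \tag{11}$$

*Proof.* The sparsity claim follows from the constraints on $\omega$.

By Lemma 6 and a union bound, with probability at least $1-\delta$ all entries of $S-\Sigma$ and of $N^{-1}\sum_t w_t\zeta_t^\top$ are at most $\mu$ in absolute value. Work on this event.

The true row $\theta_i$ is feasible in step 1. Hence $y=\tilde\theta_i-\theta_i$ satisfies $\|Sy\|_\infty\le2\mu$. Since $\|\tilde\theta_i\|_1\le\|\theta_i\|_1$, at least half of the $\ell_1$ norm of $y$ lies on the support of $\theta_i$. So $\|y\|_1\le2\sqrt k|y|$, and
$$c|y|^2\le y^\top\Sigma y\le2\mu\|y\|_1+\mu\|y\|_1^2\le4\mu\sqrt k|y|+4k\mu|y|^2 .$$
The assumption on $N$ gives $4k\mu\le c/2$. Therefore $|\tilde\theta_i-\theta_i|\le r:=8\mu\sqrt k/c$ for every $i$.

The indicator of the true support is feasible in step 2 and has objective value at most $r^2$. So the entries deleted from any row have sum of squares at most $2r^2$. Every row of $E$ thus has norm at most $3r$, and every column of $E$ has at most $3k$ nonzero entries. Hence $\|E\|_F^2\le9nr^2$, and (F) gives $\epsilon^2\le27kr^2$. $\square$

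**Proof of Theorem 3.** Apply Lemma 7 with $N=T$. The assumption on $T$ gives $M\epsilon\le1/64$. Substitute (11) into (3) and use $J_\star\ge n$. $\square$

## 6. Proof of Theorem 4(a)

To remove the logarithm, we estimate the error in the gradient of (2) from fresh data and correct for it. The idea follows one-step debiasing [17, 18] and orthogonal statistical learning [19]. The correction matters only along the coordinates allowed by $\mathcal C$, so its variance is governed by $|\Omega|$.

### 6.1 The procedure

Let $N=\lfloor T/3\rfloor$ and $M=\kappa^2/(1-\rho)$. Let $L$ be the least integer with $\kappa\rho^L\le1/T$.

1. Compute $\hat\theta$ from the first $N$ transitions, with $\delta=1/T$. Let $\hat\Sigma$ be (10) evaluated at $\hat\theta$.
2. Let $\hat\Phi$ minimize $\hat G$ over $\mathcal D=\mathcal D_{1/16}$. Let $\ell_X(D)$ denote the derivative of $r_X$ at $\hat\Phi$ in the direction $D$.
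3. Estimate $E$ by
$$\hat E=\frac1N\sum_{t=2N}^{3N-1}(\hat\theta\zeta_t-x_{t+1})\zeta_t^\top\hat\Sigma^{-1}=\frac1N\sum_{t=2N}^{3N-1}(E\zeta_t-w_t)\zeta_t^\top\hat\Sigma^{-1}.$$
4. Return the minimizer $\tilde\Phi$ of $\hat G+\ell_{\hat E}$ over $\mathcal D$.

If any step is undefined, return an arbitrary controller.

Let $\mathcal F$ be the $\sigma$-field generated by the first $N$ transitions. Let $\mathcal E\in\mathcal F$ be the event (11), so that $\mathbb P(\mathcal E)\ge1-1/T$. We work on $\mathcal E$. By the assumption on $T$, we may take $\epsilon$ smaller than any fixed constant depending on $\kappa$ and $\rho$. In particular, the hypotheses of Theorem 1 hold, every point of $\mathcal D$ is stabilizing, and $\|\hat Z\|\le C$.

For $|z|\ge1$ we have $\|(zI-A_0)^{-1}\|_{\rm op}\le\kappa/(1-\rho)$. A Neumann series shows that $\hat A+\hat BK_0$ is stable and that its resolvent differs from that of $A_0$ by at most $C\epsilon$ on the circle. By (10),
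$$\|\hat\Sigma-\Sigma\|\le C\epsilon,\qquad\|\hat\Sigma^{-1}\|\le C. \tag{12}$$
So all steps are defined on $\mathcal E$.

### 6.2 The correction term

Write $Y=W\hat\Phi$ and $\hat\Delta=\hat\Delta(\hat\Phi)$. Differentiating $r_X$ and cycling traces gives $\ell_X(D)=\langle X,\Xi(D)\rangle$, where $\Xi(D)$ is the real $n\times p$ matrix
$$\Xi(D)=2\int\Big[(\lambda\hat Z-Y^*W)D\hat\Phi^*+(\lambda\hat\Delta-Y^*Y)D^*-D^*WY\hat\Phi^*\Big].$$
Every factor other than $D$ or $D^*$ has norm at most $C$. Hence $\|\Xi(D)\|_F\le C\|D\|_F$.

Let $D_{ijt}=e_ie_j^\top z^{-t}$. For fixed $(i,j)$, the formula has the form
$$\Xi(D_{ijt})=\int z^{-t}F_1+\int z^tF_2,$$
where $F_1$ and $F_2$ do not depend on $t$ and satisfy $\|F_1\|_F,\|F_2\|_F\le C$. Bessel's inequality gives
$$\sum_{t\ge1}\|\Xi(D_{ijt})\|_F^2\le C. \tag{13}$$

Define a seminorm $\nu$ by
$$\nu(X)^2=\sum_{(i,j)\in\Omega}\ \sum_{t=1}^L\ell_X(D_{ijt})^2 .$$
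This is the norm of $\ell_X$ restricted to the span of the orthonormal family $\{D_{ijt}:(i,j)\in\Omega,\ 1\le t\le L\}$. Therefore $\nu(X)\le C\|X\|_F$. Also $|\ell_X(D)|\le\nu(X)\|D\|_F$ whenever $D$ is a difference of two points of $\mathcal D$.

**Lemma 8.** On $\mathcal E$,
$$J(\tilde\Phi)-J_\star\le C\big(\tau^2+\epsilon^2\|E\|_F^2+\nu(\hat E-E)^2\big).$$

*Proof.* Put $q_E(\Phi)=\lambda\|E\Phi\|_F^2$. By (H), at every point of $\mathcal D$ the directional derivatives satisfy
$$|r_E'[D]|\le C\|E\|_F\|D\|_F,\qquad|q_E'[D]|\le C\epsilon\|E\|_F\|D\|_F,\qquad|r_E''[D,D']|\le C\epsilon\|D\|_F\|D'\|_F. \tag{14}$$

Let $\Phi^\circ$ minimize $G$ over $\mathcal D$. By (6), (7) and (14),
$$0\le G(\hat\Phi)-G(\Phi^\circ)\le-\tfrac12\|\hat\Phi-\Phi^\circ\|_F^2+C\|E\|_F\|\hat\Phi-\Phi^\circ\|_F .$$
Hence $\|\hat\Phi-\Phi^\circ\|_F\le C\|E\|_F$.

Now decompose
$$G=(\hat G+\ell_{\hat E})+(r_E-\ell_E)+q_E+\ell_{E-\hat E},$$
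and put $d=\|\tilde\Phi-\Phi^\circ\|_F$. We bound the increment of each term from $\Phi^\circ$ to $\tilde\Phi$.

- The first increment is at most $-d^2/2$, by (6).
- The derivative of $r_E-\ell_E$ vanishes at $\hat\Phi$, and the segment from $\Phi^\circ$ to $\tilde\Phi$ lies within distance $d+C\|E\|_F$ of $\hat\Phi$. By (14) and convexity of $\mathcal D$, the second increment is at most $C\epsilon(d+\|E\|_F)d$.
- The third increment is at most $C\epsilon\|E\|_Fd$, by (14).
- The fourth increment is at most $\nu(\hat E-E)d$.

Since $C\epsilon\le1/4$, summing gives
$$G(\tilde\Phi)-G(\Phi^\circ)\le-\tfrac14d^2+\big(C\epsilon\|E\|_F+\nu(\hat E-E)\big)d\le\big(C\epsilon\|E\|_F+\nu(\hat E-E)\big)^2 .$$
The lemma follows from (4), (8) and $G(\Phi^\circ)\le G(\Psi)$. $\square$

### 6.3 Bias and variance

We first decouple the last block of data from $\mathcal F$. Draw $x_N'$ from the stationary law, independently of everything else. Run a second trajectory $\zeta_t'$ from it, using the same $(w_t,v_t)_{t\ge N}$. The process $(\zeta_t',w_t)_{t\ge N}$ is stationary and independent of $\mathcal F$. Define
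$$\hat E'=\frac1N\sum_{t=2N}^{3N-1}(E\zeta_t'-w_t)\zeta_t'^\top\hat\Sigma^{-1},\qquad\bar E=\mathbb E[\hat E'\mid\mathcal F]=E\Sigma\hat\Sigma^{-1}.$$

*Coupling error.* For $t\ge2N$ we have $|\zeta_t-\zeta_t'|\le C\rho^N|x_N-x_N'|$. On $\mathcal E$,
$$\|\hat E-\hat E'\|_F\le\frac CN\sum_{t=2N}^{3N-1}|\zeta_t-\zeta_t'|\,\big(|\zeta_t|+|\zeta_t'|+|w_t|\big).$$
The Euclidean norms of $x_N,x_N',\zeta_t,\zeta_t',w_t$ all have fourth moments at most $Cp^2$. Since $N\ge C\log(pT)$, Cauchy–Schwarz gives
$$\mathbb E[\mathbf 1_{\mathcal E}\,\nu(\hat E-\hat E')^2]\le Cp^2\rho^{2N}\le C/T^2 .$$

*Bias.* By (12),
$$\nu(\bar E-E)\le C\|E(\Sigma-\hat\Sigma)\hat\Sigma^{-1}\|_F\le C\epsilon\|E\|_F.$$

*Variance.* Let $X$ be an $\mathcal F$-measurable matrix. Then $\langle\hat E',X\rangle$ is the average of $(E\zeta_t'-w_t)^\top X\hat\Sigma^{-1}\zeta_t'$. This is a quadratic form in $(\zeta'_t,w_t)$ whose matrix has Frobenius norm at most $C\|X\|_F$. By Lemma 6, the conditional variance of the average is at most $C\|X\|_F^2/N$.

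Apply this with $X=\Xi(D_{ijt})$, which is $\mathcal F$-measurable, and sum using (13). On $\mathcal E$,
$$\mathbb E[\nu(\hat E'-\bar E)^2\mid\mathcal F]\le C|\Omega|/N .$$

*Conclusion.* Insert the three bounds into Lemma 8. We have $J_\star\ge n$ and $\tau^2\le n/T^2$. By (11), $\epsilon^2\|E\|_F^2\le Cnk^3\log^2(pT)/T^2$. Therefore
$$\mathbb E\operatorname{loss}\le\frac1T+C\Big(\frac{|\Omega|}{nT}+\frac{k^3\log^2(pT)}{T^2}\Big).$$
Finally, $|\Omega|\ge n$ because $\Phi^\star_{x,1}=I$, so the term $1/T$ is absorbed. $\square$

## 7. Proof of Theorem 4(b)

We use Assouad's method [20], which was applied to centralized LQR in [7].

**The plants.** Let $h=\lfloor n/2\rfloor$, $s=\lfloor(k-1)/2\rfloor$ and $a=1/(4\sqrt T)$. Choose a circulant set
$$\mathcal S\subseteq\{h+1,\dots,2h\}\times\{1,\dots,h\}$$
with $s$ entries in each of these rows and columns. Its size $q=sh$ satisfies $kn/12\le q\le kn/4$.

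Let $B=I$, and let $A$ have entries $\pm a$ on $\mathcal S$ and zeros elsewhere. Then $A^2=0$ and $\|A\|\le sa\le1/8$. All $2^q$ such plants satisfy (S).

**The oracle.** Consider any stabilizing causal linear time-invariant controller, and let $U$ be its direct feedthrough from $x_t$ to $u_t$. Its closed-loop response begins with $\Phi_{x,1}=I$, $\Phi_{u,1}=U$ and $\Phi_{x,2}=A+U$. Hence
$$J\ge n+\|U\|_F^2+\|A+U\|_F^2=n+\tfrac12\|A\|_F^2+2\|U+A/2\|_F^2. \tag{15}$$

The gain $-A/2$ attains the value $n+\frac12\|A\|_F^2$, with response
$$\Phi_x=Iz^{-1}+\tfrac12Az^{-2},\qquad\Phi_u=-\tfrac12Az^{-1}.$$
Let $\mathcal C$ be the support pattern of this response. It does not depend on the signs, and $\Omega$ has at most $2s+1\le k$ entries in each row and column. By (15), this response is the oracle. It satisfies (O), and $J_\star=n+qa^2/2\le2n$.

**Reduction to testing.** For $(i,j)\in\mathcal S$, estimate the sign of $A_{ij}$ by the sign of $-U_{ij}$, breaking ties arbitrarily. Let $H$ be the number of errors. Each error forces $|U_{ij}+A_{ij}/2|\ge a/2$. Since $a^2q/(4n)\le1$, inequality (15) gives
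$$\operatorname{loss}\ge\frac{a^2H}{4n}.$$
This also holds for a non-stabilizing controller, whose loss is $1$.

Reveal to the learner, in addition, $u_{-1}$ and the first $h$ coordinates of $x_{-1}$. Their law does not depend on $A$. For $t=-1,\dots,T-1$, the state $x_{t+1}$ is conditionally $\mathcal N(Ax_t+u_t,I)$. The vector $Ax_t$ depends only on the first $h$ coordinates of $x_t$, and each of these has variance $2$.

By the chain rule, the data laws of two plants that differ in one sign have Kullback–Leibler divergence
$$(T+1)\cdot\tfrac12(2a)^2\cdot2\le\tfrac12 .$$
By Pinsker's inequality, their total variation distance is at most $1/2$. Under the uniform prior on signs, each sign is therefore estimated wrongly with probability at least $1/4$. So $\mathbb EH\ge q/4$, and some plant has
$$\mathbb E\operatorname{loss}\ge\frac{a^2q}{16n}\ge\frac{k}{3072\,T}.\qquad\square$$

## References

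1. S. Fattahi, N. Matni, S. Sojoudi. Efficient learning of distributed linear-quadratic controllers. arXiv:1909.09895. Journal version: *SIAM J. Control Optim.* 58(5), 2020. Theorem numbers refer to the arXiv version.
2. S. Fattahi, N. Matni, S. Sojoudi. Learning sparse dynamical systems from a single sample trajectory. arXiv:1904.09396.
3. Y.-S. Wang, N. Matni, J. C. Doyle. A system level approach to controller synthesis. arXiv:1610.04815.
4. N. Matni, Y.-S. Wang, J. Anderson. Scalable system level synthesis for virtually localizable systems. *IEEE CDC*, 2017.
5. S. Dean, H. Mania, N. Matni, B. Recht, S. Tu. On the sample complexity of the linear quadratic regulator. arXiv:1710.01688.
6. H. Mania, S. Tu, B. Recht. Certainty equivalence is efficient for linear quadratic control. *NeurIPS*, 2019.
7. M. Simchowitz, D. Foster. Naive exploration is optimal for online LQR. *ICML*, 2020.
8. B. Lee, I. Ziemann, A. Tsiamis, H. Sandberg, N. Matni. The fundamental limitations of learning linear-quadratic regulators. arXiv:2303.15637.
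9. L. Ye, H. Zhu, V. Gupta. On the sample complexity of decentralized linear quadratic regulator with partially nested information structure. arXiv:2110.07112.
10. L. Ye, M. Chi, R. Liao, V. Gupta. Learning decentralized linear quadratic regulators with $\sqrt T$ regret. arXiv:2210.08886.
11. C. Zhou, J. Matias. Spatiotemporal response decay for near-optimal distributed LQR via system level synthesis. arXiv:2610.11699.
12. R. Fletcher. A class of methods for nonlinear programming with termination and convergence properties. In *Integer and Nonlinear Programming*, North-Holland, 1970.
13. M. Simchowitz, K. Singh, E. Hazan. Improper learning for non-stochastic control. *COLT*, 2020.
14. M. Rudelson, R. Vershynin. Hanson–Wright inequality and sub-Gaussian concentration. *Electron. Commun. Probab.* 18, 2013.
15. E. Candès, T. Tao. The Dantzig selector: statistical estimation when $p$ is much larger than $n$. *Ann. Statist.* 35, 2007.
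16. F. Han, H. Lu, H. Liu. A direct estimation of high dimensional stationary vector autoregressions. arXiv:1307.0293.
17. C.-H. Zhang, S. Zhang. Confidence intervals for low dimensional parameters in high dimensional linear models. *J. R. Stat. Soc. B* 76, 2014.
18. A. Javanmard, A. Montanari. Confidence intervals and hypothesis testing for high-dimensional regression. *JMLR* 15, 2014.
19. D. Foster, V. Syrgkanis. Orthogonal statistical learning. *Ann. Statist.* 51, 2023.
20. A. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.
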